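# A short proof of the Burstall–Musso–Pember theorem on harmonic sphere congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall, Musso and Pember classified the spacelike and timelike surfaces, in any codimension and signature, that are orthogonal to a harmonic congruence of codimension 2 spheres. We give a short, self-contained proof of both directions. The point is that such a surface is either Willmore, or the congruence is the ordinary Gauss map of a lift to the lightcone with parallel mean curvature vector.

## 1. Introduction

The following is the main theorem of [BMP, Theorem 3.1]. Its terms are recalled in Section 2. A property holds *generically* if it holds near every point outside a closed nowhere dense set.

**Theorem.** *Let $f$ be a spacelike or timelike surface in the conformal $(p,q)$-sphere. Then $f$ is generically orthogonal to a harmonic congruence of codimension 2 spheres if and only if it is generically of one of these types:*

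- *(a) S-Willmore;*
- *(b) quasi-umbilical;*
- *(c) of constant mean curvature in a 3-dimensional space form;*
- *(d) of constant lightcone mean curvature in a 3-dimensional lightcone.*

**Previous work.** Bryant [Br] showed that Willmore surfaces in $S^3$ have a dual and a holomorphic quartic differential. Ejiri [E] extended the duality to S-Willmore surfaces. Voss showed that in $S^3$ the quartic differential is holomorphic only for Willmore and constant mean curvature surfaces. The theorem above is used in [BMP] to extend this to all codimensions and signatures. Quasi-umbilical surfaces of codimension one are studied further in [MNP].

The only proof of the theorem that I know is the original one. It splits the flat connection into six parts and uses their five Gauss–Codazzi–Ricci equations. It shows that $f$ is constrained Willmore, and quotes the flatness of the normal bundle of an isothermic surface. It then treats each of the four types separately, in each direction.

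**What is new.** The proof below needs neither that system of equations nor the theory of isothermic or constrained Willmore surfaces. It relies on no result from the literature. There are three simplifications.

1. We split according to whether $f$ is Willmore. Two expressions for the tension field and one mixed partial derivative settle the Willmore case.
2. Otherwise the congruence is the Gauss map of a lift of $f$. The Ruh–Vilms criterion [RV], a short computation here, then gives the curvature conditions in (c) and (d), and both converses, at once.
3. The converse for (b) reduces to that for (a), because quasi-umbilical surfaces turn out to be generically S-Willmore.

The whole proof is in Sections 3 and 4. Section 5 recovers the theorem of [BMP] on the quartic differential, removes the exceptional set for spacelike surfaces, and comments on the definitions.

**Credit.** The frame is that of Burstall–Pedit–Pinkall [BPP] and Ma [M]; see [W] for the timelike setting. The harmonicity criterion contained in Lemma 1 is equivalent to [BMP, Lemma 3.2], and is proved afresh. Versions of the other identities in Lemma 1 are derived from the Codazzi equations in [M] and [BMP]. The final reduction of codimension follows the classical argument of Chen and Yau for surfaces with parallel mean curvature vector; see [Ch].

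## 2. Definitions

Let $E=\mathbb R^{p+1,q+1}$. All bundles are subbundles of the trivial bundle $\Sigma\times E$ over a 2-manifold $\Sigma$. Angle brackets denote spans, $\pi_S$ denotes orthogonal projection onto $S$, and subscripts $u,v$ on functions and sections denote derivatives.

A *surface* is a null line bundle $f$ whose local *lifts* (nowhere zero sections) $F$ induce a positive definite or Lorentzian metric $(dF,dF)$. We use null coordinates $u,v$. They are real in the timelike case. In the spacelike case $u=z$ and $v=\bar z$, and we complexify.

**Harmonicity.** For a nondegenerate bundle $S$, write $d=\mathcal D+\mathcal N$, where $\mathcal D$ preserves $S$ and $S^\perp$ and $\mathcal N$ exchanges them. Then $S$, or equivalently $S^\perp$, is *harmonic* if $d^{\mathcal D}{\star}\mathcal N=0$, that is, $\mathcal D_u\mathcal N_v+\mathcal D_v\mathcal N_u=0$. On a section $s$ of $S$, each of these two terms equals
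$$
\tau_S(s)=\pi_{S^\perp}\big(s_{uv}-(\pi_S s_u)_v-(\pi_S s_v)_u\big). \tag{1}
$$
So $\tau_S$ is a tensor, and $S$ is harmonic if and only if $\tau_S=0$.

**Congruences.** The codimension 2 sphere congruences *orthogonal* to $f$ are the bundles $W=U^\perp$, where $U$ is a complement to $f$ in $\langle F,F_u,F_v\rangle$.

The *central sphere congruence* is $V=\langle F,F_u,F_v,F_{uv}\rangle$, and $f$ is *Willmore* if $V$ is harmonic. Let $K\subset V$ be the pointwise kernel of the tensor $s\mapsto\pi_{V^\perp}ds$. It contains $f$.

A *second envelope* is a null line bundle $\hat f=\langle\hat F\rangle\subset K$ that is nowhere orthogonal to $f$. It is a *dual* of $f$ if it is weakly conformal to $f$ in the following oriented sense: with $U=V\cap(f+\hat f)^\perp$,
$$
\pi_U\hat F_u\in\langle\pi_UF_u\rangle,\qquad \pi_U\hat F_v\in\langle\pi_UF_v\rangle .
$$

**Space forms and lightcones.** A lift $y$ of $f$ is a surface in the flat space $E$, with mean curvature vector $H=y_{uv}/(y_u,y_v)$. Note that $(H,y)=-1$.

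The lift *lies in a 3-dimensional space form* if it takes values in a nondegenerate 5-dimensional subspace $E_5$, and $(y,\mathfrak q)=-1$ for a fixed $\mathfrak q\in E_5$. In this case let $\nu\in E_5$ be a unit vector field orthogonal to $y$, $dy$ and $\mathfrak q$.

The lift *lies in a 3-dimensional lightcone* if $y=x+\mathfrak o$, where $x$ takes values in the lightcone of a nondegenerate 4-dimensional subspace $E_4$, and $\mathfrak o\perp E_4$ is a fixed nonzero null vector. In this case let $\nu\in E_4$ be the null normal of $x$ with $(x,\nu)=-1$.

Up to a constant factor, $(H,\nu)$ is the mean curvature in the first case and the lightcone mean curvature in the second.

**The four types.** As they are used in [BMP] (see also Section 5.3), these are:

- (a) $f$ is Willmore and has a dual.
- (b) $f$ is timelike and $\mathcal N^V(T\Sigma)V^\perp$ spans a line bundle. Equivalently, its orthogonal complement in $V$, which is $K$, has rank 3.
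- (c) Some lift lies in a 3-dimensional space form, with $(H,\nu)$ constant.
- (d) Some lift lies in a 3-dimensional lightcone, with $(H,\nu)$ constant.

## 3. Two lemmas

Choose the lift $F$ with $(F_u,F_v)=1$, replacing $v$ by $-v$ in the timelike case if necessary. Differentiating the inner products of $F,F_u,F_v$ shows that $(F_{uv},F)=-1$, that $F_{uv}\perp F_u,F_v$, and that $F_{uu},F_{vv}\perp F,F_u,F_v$. Hence $V$ is nondegenerate and
$$
F_{uu}=P_0F+\kappa,\qquad F_{vv}=Q_0F+\lambda,\qquad \kappa,\lambda\in V^\perp. \tag{2}
$$
If $\kappa$ and $\lambda$ vanish identically, then $F_{uuv},F_{uvv}\in V$, so $V$ is constant.

An orthogonal congruence $W=U^\perp$ is given by two functions $\alpha,\beta$, with $\beta=\bar\alpha$ in the spacelike case:
$$
U=\langle X,Y\rangle,\qquad X=F_u-\alpha F,\qquad Y=F_v-\beta F .
$$
Here $X$ and $Y$ are null and $(X,Y)=1$. Differentiating gives
$$
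\begin{aligned}
X_u&=-\alpha X+PF+\kappa, &\qquad X_v&=\beta X+B,\\
Y_v&=-\beta Y+QF+\lambda, & Y_u&=\alpha Y+C,
\end{aligned} \tag{3}
$$
where
$$
\begin{aligned}
P&=P_0-\alpha_u-\alpha^2, &\qquad B&=F_{uv}-\alpha F_v-\beta F_u+(\alpha\beta-\alpha_v)F,\\
Q&=Q_0-\beta_v-\beta^2, & C&=B+(\alpha_v-\beta_u)F .
\end{aligned} \tag{4}
$$
We have $B,C\perp U$ and $(B,F)=(C,F)=-1$. So the plane $V\cap W$ has a second null line $\hat f$, spanned by
$$
\hat F=B+\tfrac12(B,B)F=C+\tfrac12(C,C)F .
$$

Exchanging $u$ and $v$ exchanges $\alpha,X,B,P,\kappa$ with $\beta,Y,C,Q,\lambda$. In the spacelike case this symmetry is complex conjugation.

Let $\nabla=\pi_Wd$ be the connection on $W$, so that $\nabla_uF=\alpha F$ and $\nabla_vF=\beta F$. By (1) and (3),
$$
\tau_UX=\pi_W\big(X_{uv}+(\alpha X)_v-(\beta X)_u\big).
$$
Grouping $X_{uv}$ with either of the other two terms, and using the symmetry, we obtain
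$$
\begin{aligned}
\tau_UX&=(\nabla_u+\alpha)B=P_vF+(\nabla_v-\beta)\kappa,\\
\tau_UY&=(\nabla_v+\beta)C=Q_uF+(\nabla_u-\alpha)\lambda .
\end{aligned} \tag{5}
$$
From now on, $\equiv$ means equality modulo $V$.

**Lemma 1.** *If $W$ is harmonic, then $\hat f$ is a second envelope. Whenever $\hat f$ is a second envelope, the following hold.*

1. *$W$ is harmonic if and only if $P_v=Q_u=0$.*
2. *$\nabla_v\kappa=\beta\kappa$, $\ \nabla_u\lambda=\alpha\lambda$, and $P\lambda=Q\kappa$.*
3. *$\hat f$ is a dual if and only if $P=Q=0$, and $f$ is Willmore if and only if $P\lambda=0$.*

*Proof.* If $\tau_U=0$, then (5) gives $B_u\equiv C_v\equiv0$. Hence $\hat F_u\equiv\hat F_v\equiv0$, so $\hat f$ is a second envelope.

Now let $\hat f$ be a second envelope. Then $(\nabla_u+\alpha)B$ lies in $V$. On the other hand, $(\nabla_v-\beta)\kappa$ lies in $V^\perp$: it lies in $W$, and it is orthogonal to $F$ and $\hat F$ because $F_v,\hat F_v\in V$. So (5) splits into
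$$
\tau_UX=P_vF,\qquad \nabla_v\kappa=\beta\kappa .
$$
By symmetry, $\tau_UY=Q_uF$ and $\nabla_u\lambda=\alpha\lambda$.

Next, $(\hat F_u,X)=-(\hat F,X_u)=P$. This and its mirror image give
$$
\hat F_u\in PY+\langle F,\hat F,X\rangle,\qquad \hat F_v\in QX+\langle F,\hat F,Y\rangle ,
$$
which proves the criterion for a dual. The $v$-derivatives of $F,\hat F,X$ lie in $V$, so $\hat F_{uv}\equiv P\lambda$. Likewise $\hat F_{vu}\equiv Q\kappa$, and therefore $P\lambda=Q\kappa$.

Finally, apply (1) to $V$. We get $\tau_VF=0$ and $\tau_V\hat F=-\pi_{V^\perp}\hat F_{uv}=-P\lambda$. Also $\tau_VX=-\pi_{V^\perp}(PF-\alpha X)_v=0$, and likewise $\tau_VY=0$. ∎

**Lemma 2** (Ruh–Vilms). *Suppose that $U=\langle y_u,y_v\rangle$ for a lift $y$. Then $W$ is harmonic if and only if $\nabla H=0$. If $y$ lies in a 3-dimensional space form or lightcone, this holds if and only if $(H,\nu)$ is locally constant.*

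*Proof.* Changing the sign of $F$ if necessary, write $y=e^{-\phi}F$. The hypothesis says that $\phi_u=\alpha$ and $\phi_v=\beta$. So $y_u=e^{-\phi}X$ and $y_v=e^{-\phi}Y$, and (3) gives $H=e^\phi B=e^\phi C$. By (5),
$$
\nabla_uH=e^\phi\,\tau_UX,\qquad \nabla_vH=e^\phi\,\tau_UY .
$$

In a space form, $H$ lies in $W\cap E_5=\langle y,\mathfrak q,\nu\rangle$. In a lightcone, it lies in $W\cap E_4=\langle x,\nu\rangle$. These bundles are $\nabla$-invariant. The fields $y,\mathfrak q,x$ are parallel because their derivatives lie in $U$. Then $\nu$ is parallel too, because in each frame all inner products are constant. Since $(H,y)=-1$ and $(H,\mathfrak q)=0$ in the first case, and $(H,x)=-1$ in the second, $H$ is parallel exactly when $(H,\nu)$ is locally constant. ∎

## 4. Proof of the theorem

A local property holds generically if every nonempty open set contains a nonempty open set on which it holds. So we may shrink the domain freely.

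### Necessity

Let $W$ be harmonic, so that Lemma 1 applies. We may assume that each of $\kappa$, $\lambda$ and $P\lambda=Q\kappa$ vanishes either identically or nowhere.

**Case 1: $P\lambda=Q\kappa=0$, so $f$ is Willmore.**

- If neither $\kappa$ nor $\lambda$ vanishes, then $P=Q=0$ and $\hat f$ is a dual. This is (a).
- If exactly one vanishes, say $\kappa$, then $f$ is timelike, and $K=\langle F,\hat F,X\rangle$ by (3). This is (b).
- If both vanish, then $V$ is constant, and any constant null line in $V$ not orthogonal to $f$ is a dual. This is (a).

**Case 2: $P\lambda=Q\kappa\neq0$.** Then $N=\kappa/P=\lambda/Q$ is a real, nowhere zero section of $V^\perp$. By Lemma 1,
$$
\nabla_uN=\alpha N,\qquad \nabla_vN=\beta N . \tag{6}
$$
Equations (3) determine the $U$-component of $dN$, and give
$$
N_u=\alpha N-(N,N)PY,\qquad N_v=\beta N-(N,N)QX .
$$
Therefore
$$
0=N_{uv}-N_{vu}\equiv(\alpha_v-\beta_u)N-(N,N)(P\lambda-Q\kappa)=(\alpha_v-\beta_u)N .
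$$
So locally $\alpha\,du+\beta\,dv=d\phi$ for a real function $\phi$. Put
$$
y=e^{-\phi}F,\qquad n=e^{-\phi}N,\qquad x=y+n .
$$
These are parallel sections of $W$, and $U=\langle y_u,y_v\rangle$. By Lemma 2, $H$ is parallel as well, and it remains only to show that $y$ lies in a 3-dimensional space form or lightcone.

In (3), the vectors $PF+\kappa$ and $QF+\lambda$ are multiples of $x$, while $B$ and $C$ are multiples of $H$. Hence the bundles
$$
E_4=U\oplus\langle x,H\rangle,\qquad E_5=E_4+\langle y\rangle=V\oplus\langle n\rangle
$$
are closed under differentiation, and so are constant. For the same reason, a parallel section of $W$ orthogonal to $x$ and $H$ is constant. Since $\varepsilon=(n,n)$ and $(H,H)$ are constant, and $n\perp y,H$, one such section is
$$
c=n+\varepsilon\big(H+(H,H)\,y\big).
$$
It satisfies $(c,y)=-\varepsilon$.

If $\varepsilon\ne0$, then $E_5$ is nondegenerate, and $\mathfrak q=c/\varepsilon$ gives (c).

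If $\varepsilon=0$, then $n=c$ is a constant nonzero null vector orthogonal to $E_4$. Moreover $(x,x)=0$ and $(x,H)=-1$, so $E_4$ is nondegenerate. Thus $\mathfrak o=-n$ gives (d).

### Sufficiency

**(a)** Given a dual $\hat f$, take $U=V\cap(f+\hat f)^\perp$. By Lemma 1, $P=Q=0$, and so $W$ is harmonic.

**(c), (d)** Take $U=\langle y_u,y_v\rangle$ and apply Lemma 2.

**(b)** By (2), $aF_u+bF_v$ lies in $K$ if and only if $a\kappa=b\lambda=0$. Since $K$ has rank 3, it meets $\langle F_u,F_v\rangle$ nontrivially. So at each point $\kappa$ or $\lambda$ vanishes. They cannot both vanish on an open set, since there $K=V$. After shrinking, and exchanging $u$ and $v$ if necessary, we may assume that $\kappa=0$ and that $\lambda$ is nowhere zero.

Then $F,F_u\in K$ and $V=K\oplus\langle F_v\rangle$. Define $\alpha$ by $F_{uv}-\alpha F_v\in K$, and let $\beta$ be a local solution of the ordinary differential equation
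$$
\beta_v+\beta^2=Q_0 .
$$
By (4), $Q=0$ and $B\in K$, so $\hat f$ is a second envelope. Lemma 1 gives $P\lambda=Q\kappa=0$, whence $P=0$. So $f$ is locally of type (a), and $W$ is harmonic. ∎

## 5. Complements

Nothing in this section is used above.

### 5.1. Bryant's quartic differential

Let $d=\mathcal D+\mathcal N$ be the splitting defined by $V$, and identify $a\wedge b$ with the map $c\mapsto(a,c)b-(b,c)a$. The quartic differential of [BMP] is $\Phi_+du^4+\Phi_-dv^4$, where
$$
\Phi_+=(\mathcal D_u\mathcal N_u,\mathcal D_u\mathcal N_u),\qquad \Phi_-=(\mathcal D_v\mathcal N_v,\mathcal D_v\mathcal N_v).
$$
We call $f$ a *Voss surface* if $V$ has a second envelope and $\partial_v\Phi_+=\partial_u\Phi_-=0$.

**Corollary** ([BMP, Theorem 4.6]). *Suppose that $(\kappa,\kappa)$ and $(\lambda,\lambda)$ vanish nowhere, that is, $f$ is nowhere superconformal or half-superconformal. Then $f$ is a Voss surface if and only if it is orthogonal to a harmonic congruence of codimension 2 spheres.*

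*Proof.* Either condition provides a second envelope $\hat f$. Take $U=V\cap(f+\hat f)^\perp$. By (3), $\mathcal N_u=Y\wedge\kappa$, so $\mathcal D_u\mathcal N_u\in C\wedge\kappa+Y\wedge V^\perp$. Hence $\Phi_+=(C,C)(\kappa,\kappa)$.

By (5) and Lemma 1, $\nabla_vC=-\beta C+Q_uF$ and $\nabla_v\kappa=\beta\kappa$. It follows that
$$
\partial_v\Phi_+=-2Q_u(\kappa,\kappa),\qquad\text{and likewise}\qquad \partial_u\Phi_-=-2P_v(\lambda,\lambda).
$$
Now apply Lemma 1(1). ∎

### 5.2. No exceptional set for spacelike surfaces

*If a spacelike surface is orthogonal to a harmonic congruence, then it is of type (a), (c) or (d) near every point.*

Indeed, $P$ is holomorphic and $Q=\bar P$. If $P$ vanishes near the point, we have (a). Otherwise $N=\kappa/P=\lambda/Q$ is defined on a punctured neighbourhood and satisfies (6). So it is parallel for the connection $\nabla-\alpha\,du-\beta\,dv$, which is smooth across the puncture. Parallel transport along the lines $\operatorname{Im}z=\mathrm{const}$ extends $N$ smoothly over the puncture.

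If $N$ vanishes identically, then $V$ is constant and we have (a). If not, $N$ vanishes nowhere. Case 2 then applies unchanged, since it uses only (6), $\kappa=PN$ and $\lambda=QN$.

### 5.3. On the definitions

**S-Willmore surfaces** are also defined [M] as Willmore surfaces for which $\kappa_v$ and $\lambda_u$ are, modulo $V$, proportional to $\kappa$ and $\lambda$. By (5), for any $\alpha$ and $\beta$,
$$
\hat F_u\equiv\kappa_v-\beta\kappa,\qquad \hat F_v\equiv\lambda_u-\alpha\lambda .
$$
So, by Lemma 1, this definition agrees with (a) where $\kappa,\lambda\neq0$. On open sets where $\kappa$ or $\lambda$ vanishes, the corresponding function $\beta$ or $\alpha$ is free, and can be chosen locally to make $Q$ or $P$ zero. Thus the two definitions agree generically.

**Quasi-umbilical surfaces** are defined in [BMP] by saying that $V$ "has rank 1". The proof there uses this in the sense of (b). One could instead ask only that the map $V$ into the Grassmannian have differential of rank 1. This is equivalent to (b) in codimension one, but weaker in general, and it is not sufficient for the theorem.

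For an example, let $E=\mathbb R^{2,2}\oplus\mathbb R^{2,2}$. Give the first summand the quadratic form $2(x_1x_2-x_0x_3)$, and let $e_1,e_2$ span a null plane in the second. Put
$$
F=(1,u,v,uv)+v^2(e_1+ue_2).
$$
Then $V$ depends only on $v$, and $\lambda=2(e_1+ue_2)$, so the differential of $V$ has rank 1. But $\nabla_u\lambda=2e_2$ is nowhere a multiple of $\lambda$. By Lemma 1, no open part of this surface is orthogonal to a harmonic congruence.
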